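\documentclass[12pt]{article}
\begin{document}

\subsection*{Rigorous bounds on the ground state energy of the S = 1/2 Heisenberg antiferromagnet on the infinite bcc lattice from pair amplitudes on finite lattices}

\noindent Short Title: Energy bounds for the Heisenberg model on bcc lattices

\vspace{5mm}\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.} The T = 0 energy per vertex, $\epsilon_0$, of the spin one half Heisenberg antiferromagnet on the body-centred cubic lattice has been estimated by several methods, none with a proven error. Here we prove that $-1.1672<\epsilon_0<-1.1455$. The lower bound is six times closer to the accepted value than Anderson's bound, $-1.25$, the best previously known to us. The proof uses an exact equation for the amplitudes of pairs of reversed spins on a finite lattice. The Lee--Yang theorem shows that the four-spin terms in this equation form positive matrices, and rotational invariance fixes the sum of these matrices. We also extrapolate published exact diagonalization energies after subtracting their spin wave part. This gives the estimate $\epsilon_0=-1.15120(7)$, whose uncertainty is less than a tenth of that of the original finite lattice estimate.

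\subsubsection*{1. Introduction}

The ground state energy is the usual first test of any method for a quantum spin model. In three dimensions it is obtained by truncating an expansion or by extrapolating from finite lattices. The error is then judged from the apparent convergence, or from the agreement of one method with another.

For the S = 1/2 Heisenberg antiferromagnet on the bcc lattice, linear spin wave theory [1] gives $\epsilon_0=-1.1461$, and Oguchi's correction [2] lowers this to $-1.1514$. Oitmaa et al [3] found $-1.1512(1)$ in third order and $-1.1510(5)$ by series expansion. A variational calculation [4] gave $-1.160$. In 1998 Betts et al [5] diagonalized the Hamiltonian on finite bcc lattices of up to 32 vertices and obtained $-1.1518(9)$. More recently the coupled cluster method has given $-1.1513$ [6].

Much less has been proved. In 1951 Anderson [7] divided the Hamiltonian into stars and showed that $\epsilon_0\ge-1.25$. Larger clusters have been used on the pyrochlore lattice [8], and semidefinite programming gives close bounds in one and two dimensions [9,10]. We know of no improvement of Anderson's bound for the bcc lattice. The infrared bounds used on the simple cubic lattice [11] are not available here, because every mirror plane of the bcc lattice contains vertices.

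The principal result of this paper is that on the infinite bcc lattice
\[ -1.1672<\epsilon_0<-1.1455 . \eqno(1.1) \]
The proof needs no computer, and it assumes neither long range order nor any form for the finite size corrections.

In Sec. 2 we derive an exact equation for the amplitude of two reversed spins in the ground state of a finite lattice. It contains four-spin terms, which the simplest coupled cluster approximations discard. In Sec. 3 we bound these terms by the pair amplitudes themselves. Section 4 takes the limit of the infinite lattice and completes the proof of (1.1).

Finally, in Sec. 5 we return to the data of [5]. The quantity bounded in Sec. 4 is the difference between the true energy and the spin wave energy. It proves to be a much better quantity to extrapolate than the energy itself. The result of that section is an estimate and not a theorem.

\subsubsection*{2. Pair Amplitudes on Finite Body-Centred Cubic Lattices}

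We take as vertices the integer points whose coordinates are all even (sublattice A) or all odd (sublattice B). Coordinates are reduced modulo $2L$, with $L\ge2$, so that $N=2L^3$. The letters $i,k$ label vertices of A and $j,l$ label vertices of B. We put $J_{ij}=1$ if $j-i=(\pm1,\pm1,\pm1)$ and $J_{ij}=0$ otherwise. The Hamiltonian is
\[ H=\sum_{i,j}J_{ij}\,{\bf S}_i\cdot{\bf S}_j , \eqno(2.1) \]
and $\epsilon_0$ is the limit of its lowest eigenvalue divided by $N$ as $L\to\infty$.

Let $|0\rangle$ be the state of a spin in one of the N\'eel states and $|1\rangle$ the reversed state. We choose phases so that the singlet of $i$ and $j$ is proportional to $|00\rangle+|11\rangle$. Then $2\,{\bf S}_i\cdot{\bf S}_j=\frac12-E_{ij}$, where $E_{ij}$ is twice the projection on this singlet.

Let $\psi_X$ be the ground state amplitude of the configuration in which the set $X$ is reversed. Lieb and Mattis [12] proved that the ground state is unique, that $\psi_X>0$ when $X$ has equally many vertices in A and B, and that $\psi_X=0$ otherwise. We normalize by $\psi_\emptyset=1$ and represent the state by the polynomial
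\[ \Psi(z)=\sum_X\psi_X\prod_{v\in X}z_v . \]
If a polynomial is written as $q_0+q_1z_i+q_2z_j+q_3z_iz_j$, with coefficients depending on the other variables, then $E_{ij}$ sends it to
\[ (1+z_iz_j)(q_0+q_3). \eqno(2.2) \]

Every pairing $M$ of A with B, not necessarily by neighbours, defines a valence bond state $\Phi_M=\prod_{(i,j)\in M}(1+z_iz_j)$. By (2.2), $E_{ij}\Phi_M$ is either $2\Phi_M$ or another valence bond state. Hence the span ${\cal V}$ of the $\Phi_M$ is invariant under every $E_{ij}$. Each $\Phi_M$ has positive overlap with the ground state, so the product formula gives
\[ \Psi=\lim_{\tau\to\infty}\ \lim_{m\to\infty}\ Z_{\tau,m}^{-1}\Big[\prod_{\rm bonds}\big(1+\tau E_{ij}/m\big)\Big]^m\Phi_M , \eqno(2.3) \]
where $Z_{\tau,m}>0$ makes the constant term equal to one. In particular $\Psi\in{\cal V}$.

We call $c_{ij}=\psi_{\{i,j\}}$ the {\it pair amplitudes}. We write $\psi_{ikjl}$ for the amplitude of four reversed spins, with the convention $\psi_{ikjj}=0$. Every $\Phi_M$, and therefore $\Psi$, is annihilated by the total spin operator $\sum_k\partial_k-\sum_j(z_j-z_j^2\partial_j)$, and by the same operator with A and B exchanged. Comparison of coefficients gives
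\[ \sum_kc_{kj}=\sum_lc_{il}=1,\qquad \sum_{k\ne i}\psi_{ikjl}=c_{ij}+c_{il}\quad(j\ne l). \eqno(2.4) \]

Since the ground state is unique, $c_{ij}=c(j-i)$ for a function $c(r)$ with cubic symmetry. By (2.4) this function is a probability distribution on B. Let $f$ be its value on a nearest neighbour vector, and put
\[ \alpha=8f,\qquad \beta=1-\alpha\ge0 . \]
Thus $\alpha$ is the weight of the nearest neighbours and $\beta$ is the weight of all the other vertices.

The constant term of the eigenvalue equation shows that the eigenvalue of $\sum J_{kl}E_{kl}$ is $4N(1+f)$. The energy per vertex is therefore
\[ \epsilon=-1-2f . \eqno(2.5) \]

Next consider the coefficient of $z_iz_j$. A bond $(k,l)$ disjoint from $\{i,j\}$ contributes $c_{ij}+\psi_{ikjl}$. A bond containing just one of the two vertices contributes nothing. The bond $(i,j)$, if present, contributes $1+f$. As $16-J_{ij}$ bonds meet $\{i,j\}$, we have
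\[ \sum_{k\ne i,\ l\ne j}J_{kl}\,(\psi_{ikjl}-c_{ij}c_{kl})+J_{ij}(1+f)=(16-J_{ij})(1+f)\,c_{ij}. \eqno(2.6) \]
This is the two-body equation of the coupled cluster method [13], with nothing discarded.

For each pair $i\ne k$ we define a real symmetric matrix $C^{ik}=C^{ki}$, with rows and columns labelled by B:
\[ C^{ik}_{jl}=c_{ij}c_{kl}+c_{il}c_{kj}-\psi_{ikjl}. \eqno(2.7) \]
Let
\[ Q_{ij}=\sum_{k\ne i}\sum_lC^{ik}_{jl}J_{kl}. \]
We separate the terms with $l=j$ and use $J_{ij}c_{ij}=J_{ij}f$. The sum in (2.6) is then found to equal $(cJ^Tc)_{ij}-f^2J_{ij}-Q_{ij}$, and (2.6) becomes
\[ 16c_{ij}-J_{ij}-(cJ^Tc)_{ij}=2c_{ij}(J_{ij}-\alpha)-Q_{ij}. \eqno(2.8) \]
If the right side were zero, this would be the equation of linear spin wave theory.

Lastly, (2.4) gives the sum rule
\[ \sum_{k\ne i}C^{ik}_{jl}=2\,(c_{ij}\delta_{jl}-c_{ij}c_{il}). \eqno(2.9) \]
Its right side is twice the covariance matrix of the distribution $c$.

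\subsubsection*{3. Zeros of the Ground State and a Bound on the Four-Spin Terms}

We now show that {\it every matrix $C^{ik}$ is positive semidefinite}. Two of the ingredients are known. The absence of zeros of $\Psi$ is a form of the quantum Lee--Yang theorem of Asano and of Suzuki and Fisher [14], which Wong et al [15] have recently recast in terms of such polynomials. The passage from zeros to a quadratic inequality is the Rayleigh inequality for real stable polynomials [16]. Stable polynomials have also been used to prove long range order in other quantum magnets [17,18]. We include the short proofs needed here.

Our first step is to show that $\Psi\ne0$ in the polydisc $|z_v|<1$. For $|\zeta|<1$ the substitutions
\[ z_i\to\frac{z_i-\zeta}{1-\bar\zeta z_i},\qquad z_j\to\frac{z_j+\bar\zeta}{1+\zeta z_j} \eqno(3.1) \]
map the polydisc onto itself. They multiply $1+z_iz_j$ by $(1-|\zeta|^2)/[(1-\bar\zeta z_i)(1+\zeta z_j)]$. Hence they multiply every member of ${\cal V}$ by the same nonzero factor.

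Suppose that $\Phi\in{\cal V}$ has no zero in the polydisc, and that $(1+uE_{ij})\Phi$ has one for some $u>0$. By (3.1) we may assume that $z_i=0$ at this zero. Fix the variables other than $z_i$ and $z_j$ at their values there, and write $\Phi=q_0+q_1z_i+q_2z_j+q_3z_iz_j$. Neither $q_0+q_2x$ nor $q_0+(q_1+q_2)x+q_3x^2$ vanishes for $|x|<1$. It follows that $q_0\ne0$, $|q_2|\le|q_0|$ and $|q_3|\le|q_0|$. But then
\[ |(1+uE_{ij})\Phi|=|(1+u)q_0+uq_3+q_2z_j|\ge|q_0|(1-|z_j|)>0, \]
which is a contradiction.

Since $\Phi_M$ has no zero in the polydisc, neither has any of the products in (2.3). By Hurwitz's theorem neither has their limit $\Psi$, whose constant term is one.

The second step is to pass to half planes. The substitutions
\[ z_i\to\frac{z_i+{\rm i}}{z_i-{\rm i}},\qquad z_j\to\frac{z_j-{\rm i}}{z_j+{\rm i}} \]
multiply $1+z_iz_j$ by $2/[(z_i-{\rm i})(z_j+{\rm i})]$. Therefore $\Psi\ne0$ whenever the variables of A lie in the lower half plane and those of B lie in the upper half plane.

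Now let the variables of B tend to real numbers $y_j$, and let those of A other than $z_i$ and $z_k$ tend to zero. The limit of $\Psi$ is $1+p_1z_i+p_2z_k+p_3z_iz_k$, where
\[ p_1=\sum_jc_{ij}y_j,\qquad p_2=\sum_jc_{kj}y_j,\qquad p_3=\frac12\sum_{j,l}\psi_{ikjl}\,y_jy_l . \]
By Hurwitz's theorem it has no zero with both $z_i$ and $z_k$ in the lower half plane. Its zeros satisfy
\[ {\rm Im}\,z_k=\frac{(p_3-p_1p_2)\,{\rm Im}\,z_i}{|p_2+p_3z_i|^2}, \]
so $p_3>p_1p_2$ is impossible. Thus
\[ \sum_{j,l}C^{ik}_{jl}\,y_jy_l=2(p_1p_2-p_3)\ge0, \eqno(3.2) \]
as claimed.

The new step is to combine (3.2) with the sum rule (2.9). Let $g(r)$ be any real function on B with cubic symmetry. Let $g_i$ and $J_k$ be the vectors with components $g(j-i)$ and $J_{kj}$. Because each $C^{ik}$ is positive, Schwarz's inequality gives
\[ \Big|\sum_{i,j}g(j-i)Q_{ij}\Big|^2=\Big|\sum_{i\ne k}g_i^TC^{ik}J_k\Big|^2\le\Big(\sum_{i\ne k}g_i^TC^{ik}g_i\Big)\Big(\sum_{i\ne k}J_k^TC^{ik}J_k\Big). \]
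We apply (2.9) to the sum over $k$ in the first factor and to the sum over $i$ in the second. The factors are $N\,{\rm Var}\,g$ and $N\,{\rm Var}\,J$, the variances being taken with respect to $c$. Equation (2.8) now yields
\[ \Big|\sum_rg(r)\,(16c-J-cJ^Tc)(r)-2\,{\rm Cov}(g,J)\Big|\le2\sqrt{{\rm Var}\,g\ {\rm Var}\,J}. \eqno(3.3) \]
No four-spin amplitude remains.

It is convenient to rewrite (3.3) in terms of wave vectors. A subscript ${\bf k}$ denotes a Fourier transform, and $\langle\ \rangle$ denotes the average over the $N$ wave vectors of the lattice. The transform of $J$ is $8\gamma_{\bf k}$, where $\gamma_{\bf k}=\cos k_x\cos k_y\cos k_z$. The transform $c_{\bf k}$ is real, $|c_{\bf k}|\le1$, and $f=\langle\gamma_{\bf k}c_{\bf k}\rangle$. We define
\[ \rho_{\bf k}=2c_{\bf k}-\gamma_{\bf k}(1+c_{\bf k}^2),\qquad D=\langle g_{\bf k}(\gamma_{\bf k}-c_{\bf k})\rangle,\qquad V=\min_x\,{\sum_r}'c(r)\,[g(r)-x]^2 , \]
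where the prime excludes the nearest neighbours.

Then ${\rm Var}\,J=\alpha\beta$ and ${\rm Cov}(g,J)=\alpha D$. Since $g$ is constant on the nearest neighbours, ${\rm Var}\,g\ {\rm Var}\,J=\alpha^2D^2+\alpha\beta V$. Hence
\[ \big|\,4\langle g_{\bf k}\rho_{\bf k}\rangle-\alpha D\,\big|\le\sqrt{\alpha^2D^2+\alpha\beta V}. \eqno(3.4) \]
This holds on every one of our finite lattices, and $g$ may be chosen to depend on $c$.

\subsubsection*{4. Bounds on the ground state energy of the S = 1/2 Heisenberg antiferromagnet on the infinite bcc lattice}

We need three lattice integrals. Let $\langle\ \rangle_\infty$ be the average over the Brillouin zone, and put $b_m=(2m)!/(4^mm!^2)$, so that $\langle\gamma^{2m}\rangle_\infty=b_m^3$. With $\omega_0=\sqrt{1-\gamma^2}$,
\[ \mu=\langle1-\omega_0\rangle_\infty=\sum_{m\ge1}\frac{b_m^4}{2m-1},\qquad \nu=\Big\langle\frac{1-\omega_0}{2\omega_0}\Big\rangle_\infty=\frac12\sum_{m\ge1}b_m^4, \]
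\[ \kappa=\Big\langle\frac{1-\omega_0}{\omega_0^2}\Big\rangle_\infty=W-1-2\nu . \]
Here $W=\Gamma(1/4)^4/4\pi^3=1.39320\ldots$ is Watson's integral [19].

The first six terms of the series for $\mu$ and $2\nu$ add up to 0.0724407 and 0.1036599. We bound the remaining terms by Wallis's inequalities,
\[ \frac1{\pi(m+\frac12)}<b_m^2<\frac1{\pi(m+\frac14)}, \]
and compare the sums with integrals. The remainder for $\mu$ lies between 0.000561 and 0.000603, and that for $2\nu$ lies between 0.0135 and 0.01502. Hence
\[ 0.07300<\mu<0.07305,\qquad 0.0585<\nu<0.05934,\qquad \kappa<0.277 . \eqno(4.1) \]
We also put
\[ \Delta=\langle\gamma^2/2\omega_0\rangle_\infty=\nu+\mu/2,\qquad \eta=\Delta-1/16<0.0334 . \]

To avoid the zero modes we fix $s<1$ and define, omitting the subscript ${\bf k}$,
\[ a=s\gamma,\qquad \omega=\sqrt{1-a^2},\qquad t=\frac a{1+\omega},\qquad q=1+\omega-ac . \]
The symbol $o(1)$ denotes a quantity that vanishes when first $L\to\infty$ and then $s\to1$. By (2.5), $f$, $\alpha$ and $\beta$ have limits as $L\to\infty$, and we use the same letters for these limits.

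From $at=1-\omega$ and $|ac|\le1$ we have $q=2\omega-a(c-t)\ge\omega$. Moreover
\[ (c-t)\,q=\rho+(1-s)\gamma(1+c^2),\qquad \langle a(c-t)\rangle=f-\mu+o(1). \eqno(4.2) \]
Both of our test functions are bounded by $1/\omega$, whose average stays finite. The term in $1-s$ therefore contributes only $o(1)$ below.

The first test function is the one whose transform is
\[ h=\frac a{2\omega}=\frac12\sum_{m\ge0}b_m\,a^{2m+1}. \]
In real space $\gamma^{2m+1}$ is a product of three binomial distributions. It is nonnegative, and on the infinite lattice it is largest at the nearest neighbours. The term $m=0$ equals $s/16$ at the nearest neighbours and vanishes elsewhere. For fixed $s$ the series converges uniformly in $L$. Hence $h(r)=\Delta+o(1)$ at the nearest neighbours, and
\[ 0\le h(r)\le\eta+o(1) \eqno(4.3) \]
uniformly at all other vertices. We write $T={\sum}'c(r)h(r)$, so that
\[ \langle hc\rangle=\alpha\Delta+T+o(1),\qquad 0\le T\le\beta\eta+o(1). \eqno(4.4) \]

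We begin with the upper bound on the energy. The identity
\[ a(c-t)=h\,(c-t)\,q+\frac{a^2(c-t)^2}{2\omega} \]
and (4.2) show that $f-\mu\ge\langle h\rho\rangle+o(1)$. Take $g=h$ in (3.4). By (4.4), $D=\beta\Delta-T+o(1)\ge\beta/16+o(1)$. By (4.3), with $x=\eta/2$, we have $V\le\beta\eta^2/4+o(1)$. The expression $\alpha D-\sqrt{\alpha^2D^2+\alpha\beta V}$ increases with $D$ and decreases with $V$. In the limit, therefore,
\[ f-\mu\ge\frac\beta4\Big[\frac\alpha{16}-\sqrt{\frac{\alpha^2}{256}+\frac{\alpha\eta^2}4}\ \Big]\ge-\frac12\,\eta^2(1-8f). \eqno(4.5) \]
With (4.1) this gives $f>0.07275$, that is, $\epsilon_0<-1.1455$.

For the lower bound the square in the identity above has the wrong sign. We remove it by choosing a test function that depends on the ground state,
\[ g=a/q . \]
This is the transform of a symmetric function on B, and (4.2) gives
\[ f-\mu=\langle g\rho\rangle+o(1). \eqno(4.6) \]

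To find $D$ we use $a(a-c)=q-\omega(1+\omega)$ and expand $1/q$ about $q=2\omega$, keeping the exact remainder. The result is
\[ g(a-c)=\frac{(1+\omega)^2}{4\omega}-\omega-\frac{ac}4-\frac{hc}2-\sigma,\qquad \sigma=\frac{(1+\omega)(2\omega-q)^2}{4\omega q}. \]
Here $0\le\sigma\le2/\omega^2$, so $\langle\sigma\rangle$ stays bounded. Averaging, and using (4.4), we obtain
\[ D=D_0-Y+o(1),\qquad Y=\frac T2+\langle\sigma\rangle\ge0, \eqno(4.7) \]
where
\[ D_0=\frac\nu2+\frac{3\mu}4-\frac f4-\frac{\alpha\Delta}2=\Big(\frac\mu2-\frac1{32}\Big)+\beta\Big(\frac\mu4+\frac\nu2+\frac1{32}\Big). \eqno(4.8) \]
By (4.1), $4D_0>0.315\,\beta$.

The same two quantities, $T$ and $\langle\sigma\rangle$, control $V$. Since $g-h=a(2\omega-q)/(2\omega q)$ and $q\ge\omega$,
\[ (g-h)^2=\sigma\,\frac{1-\omega}{\omega q}\le\sigma\,\frac{1-\omega}{\omega^2}. \]
By Schwarz's inequality it follows that, for every $r$,
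\[ [g(r)-h(r)]^2\le\langle|g-h|\rangle^2\le\kappa\langle\sigma\rangle+o(1). \]
Taking $x=0$ in the definition of $V$, and using (4.3), we find
\[ V\le2{\sum}'c\,h^2+2{\sum}'c\,(g-h)^2\le2\eta T+2\beta\kappa\langle\sigma\rangle+o(1). \eqno(4.9) \]

Suppose now that $f\ge0.0836$, so that $\alpha\ge0.6688$ and $\beta\le0.3312$. Then
\[ \frac{4\beta\eta}\alpha\le0.2\,\beta,\qquad \frac{2\beta^2\kappa}\alpha\le0.275\,\beta . \]
Both numbers are less than $4D_0$. Hence (4.9) gives $\beta V/\alpha\le4D_0Y+o(1)$, and
\[ D+\sqrt{D^2+\beta V/\alpha}\le D_0-Y+\sqrt{(D_0-Y)^2+4D_0Y}+o(1)=2D_0+o(1). \]
The unknown $Y$ has cancelled. From (3.4) and (4.6) we conclude that $f-\mu\le4fD_0$, or
\[ 1-\frac\mu f\le\mu(3-8f)+2\nu(1-8f)-f . \eqno(4.10) \]

The left side of (4.10) increases with $f$ and the right side decreases. At $f=0.0836$ the bounds (4.1) make the left side greater than 0.12619 and the right side less than 0.12601. Thus (4.10) fails for all $f\ge0.0836$, and our supposition was false. Therefore $f<0.0836$ and $\epsilon_0>-1.1672$. This completes the proof of (1.1).

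\subsubsection*{5. An estimate from the exact diagonalization data}

The argument of this section uses spin wave theory and an extrapolation. Nothing in Sections 2 to 4 depends on it.

Betts et al [5] fitted the energies of their finite lattices to powers of $N^{-1/3}$, and had to reject twelve lattices as outriders. Equation (2.8) suggests that most of the dependence on size and shape lies in
\[ \mu_N=\big\langle1-\sqrt{1-\gamma^2}\,\big\rangle , \]
the average being taken over the wave vectors of the particular lattice, zero modes included. This is the finite lattice spin wave approximation to $f$, of the kind used by Zhong and Sorella [20].

The next order is also easily found. In terms of Dyson--Maleev bosons $a$ and $b$, the quartic part of a bond is the normal ordered form of $\frac12a^\dagger(a-b^\dagger)^2b$. As in Oguchi's calculation [2], its expectation adds
\[ 2\,\langle a^\dagger b^\dagger-a^\dagger a\rangle\,\langle ab-b^\dagger b\rangle \]
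to $f$, where the brackets now denote spin wave expectations. We neglect the small dependence of these on the direction of the bond.

The nonzero modes contribute $\frac12(\mu_N-2/N)$ to each factor. In a singlet the zero mode of $a-b^\dagger$ annihilates the state to leading order. It therefore contributes nothing to the first factor and $2/N$ to the second. The second order approximation to $f$ is thus
\[ f_2=\mu_N+\frac12\mu_N^2-\frac2{N^2}. \eqno(5.1) \]
For N = 16 this gives $f_2=1/8$, which is exact.

Table 1 compares (5.1) with the values $f=-2\Gamma_1-\frac12$ obtained from the nearest neighbour correlations $\Gamma_1$ in Table 4 of [5]. We use the lattices that those authors ranked best for $18\le N\le30$, the cubic lattice 32J, and the outrider 30G. For all but 32J the values of $|\gamma|$ are
\[ \big|\cos(2\pi mx/N)\,\cos(2\pi my/N)\,\cos(2\pi m/N)\big|,\qquad m=0,\ldots,N/2-1, \]
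with the integers $x,y$ shown in the table. For 32J, $\gamma^2$ takes the value 1 once, the value $1/8$ eight times and the value 0 seven times.

\begin{table}
Table 1. Spin wave approximations and exact values of $f$ on finite bcc lattices. The lattice labels and the exact values are from [5]. The ratio $R$ is defined in (5.2).
\begin{center}\begin{tabular}{lcccccc}\hline\hline
Lattice & $x,y$ & $\mu_N$ & $f_2$ & $f$ & $10^5(f_2-f)$ & $R$\\ \hline
18A & 4,2 & 0.118083 & 0.118882 & 0.118830 & 5.2 & 0.55\\
20A & 5,3 & 0.112702 & 0.114053 & 0.113966 & 8.7 & 0.57\\
22A & 4,2 & 0.108329 & 0.110064 & 0.109958 & 10.6 & 0.56\\
24A & 4,2 & 0.104922 & 0.106954 & 0.106832 & 12.2 & 0.57\\
26A & 5,2 & 0.101641 & 0.103848 & 0.103720 & 12.8 & 0.57\\
28A & 6,4 & 0.099265 & 0.101641 & 0.101510 & 13.1 & 0.55\\
30A & 6,2 & 0.097173 & 0.099672 & 0.099540 & 13.2 & 0.54\\
32J & --- & 0.094793 & 0.097333 & 0.097200 & 13.3 & 0.55\\
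30G & 4,2 & 0.098494 & 0.101122 & 0.101002 & 12.0 & 0.46\\ \hline
\end{tabular}\end{center}
\end{table}

The values of $f$ range over 0.02, but $f_2-f$ ranges over less than $10^{-4}$. The remainder should be smaller than the second order term by one more power of $\mu_N$, so we examine the ratio
\[ R=\frac{f_2-f}{\mu_N\,(f_2-\mu_N)} . \eqno(5.2) \]
Apart from the elongated lattice 30G, it stays between 0.54 and 0.57. On the infinite lattice, where $\mu=0.073038$,
\[ \epsilon_0=-1-2\mu-\mu^2+R\mu^3=-1.151410+0.000390\,R . \]

We take $R=0.55\pm0.17$. This allowance is a judgement, and it is much larger than the scatter in Table 1. It covers the outrider. It also covers the values 0.50 and 0.71 which the same ratio takes on the infinite square and simple cubic lattices when Monte Carlo energies [21,22] are inserted. The resulting estimate is
\[ \epsilon_0=-1.15120(7). \eqno(5.3) \]

Table 2 collects the bounds and the estimates. The estimate (5.3) agrees with third order spin wave theory and has a slightly smaller uncertainty. It indicates that the central value of [5] is too low by 0.0006.

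\begin{table}
Table 2. Bounds on, and estimates of, the T = 0 energy per vertex of the S = 1/2 Heisenberg antiferromagnet on the infinite bcc lattice.
\begin{center}\begin{tabular}{lll}\hline\hline
Method & $-\epsilon_0$ & Status\\ \hline
star decomposition [7] & $\le1.25$ & proved\\
pair amplitudes, Sec. 4 & $<1.1672$ & proved\\
pair amplitudes, Sec. 4 & $>1.1455$ & proved\\ \hline
finite lattice [5] & 1.1518(9) & estimate\\
series [3] & 1.1510(5) & estimate\\
spin wave [3] & 1.1512(1) & estimate\\
coupled cluster [6] & 1.1513 & estimate\\
finite lattice, Sec. 5 & 1.15120(7) & estimate\\ \hline
\end{tabular}\end{center}
\end{table}

\subsubsection*{6. Summary, Conclusions and Outlook}

We have proved that the ground state energy per vertex of the S = 1/2 Heisenberg antiferromagnet on the infinite bcc lattice lies between $-1.1672$ and $-1.1455$. The lower bound is 1.4 percent below the best estimates, whereas Anderson's bound is 8.6 percent below them.

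The method is to control the terms which a low order coupled cluster calculation omits. The Lee--Yang property makes the matrices of four-spin terms positive, and the singlet condition fixes their sum. Together these give the closed inequality (3.3) for the pair amplitudes. Its derivation uses only that the lattice is bipartite and has equivalent vertices and bonds, so it applies to other lattices as well.

We have also found that the exact diagonalization energies of [5] become nearly independent of size and shape once the finite lattice spin wave terms are removed. The uncertainty of the finite lattice estimate then falls by more than a factor of ten, with no further diagonalization.

The proven interval is still far wider than the uncertainties of the estimates. In particular it does not exclude the value $-1.160$ of [4], although (5.3) is strong evidence against that value. We have obtained nothing new about the staggered magnetization.

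The main loss in the proof is in Schwarz's inequality, which allows $Q$ to have either sign. A proof that $\sum_{i,j}J_{ij}Q_{ij}\ge0$ would roughly halve the interval. Further progress will probably require the equation for four reversed spins, and hence a counterpart of (3.2) and (2.9) for the six-spin amplitudes.

\subsubsection*{References}
\begin{description}
\item[{[1]}] Anderson P W 1952 {\it Phys. Rev.} {\bf 86} 694; Kubo R 1952 {\it Phys. Rev.} {\bf 87} 568
\item[{[2]}] Oguchi T 1960 {\it Phys. Rev.} {\bf 117} 117
\item[{[3]}] Oitmaa J, Hamer C J and Zheng W 1994 {\it Phys. Rev.} B {\bf 50} 3877
\item[{[4]}] Ole\'s A M and Ole\'s B 1993 {\it J. Phys.: Condens. Matter} {\bf 5} 8403
\item[{[5]}] Betts D D, Schulenburg J, Stewart G E, Richter J and Flynn J S 1998 arXiv:cond-mat/9809405
\item[{[6]}] Farnell D J J, G\"otze O and Richter J 2016 arXiv:1606.00388
\item[{[7]}] Anderson P W 1951 {\it Phys. Rev.} {\bf 83} 1260
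\item[{[8]}] Kr\'anitz P and Penc K 2026 arXiv:2601.07800
\item[{[9]}] Wang J, Surace J, Fr\'erot I, Legat B, Renou M-O, Magron V and Ac\'{\i}n A 2023 arXiv:2310.05844
\item[{[10]}] Chadha N, Wang T, Nosov P A, Scheer M G and Khalaf E 2026 arXiv:2611.03241
\item[{[11]}] Kennedy T, Lieb E H and Shastry B S 1988 {\it J. Stat. Phys.} {\bf 53} 1019
\item[{[12]}] Lieb E H and Mattis D C 1962 {\it J. Math. Phys.} {\bf 3} 749
\item[{[13]}] Bishop R F, Parkinson J B and Xian Y 1991 {\it Phys. Rev.} B {\bf 44} 9425
\item[{[14]}] Asano T 1970 {\it J. Phys. Soc. Japan} {\bf 29} 350; Suzuki M and Fisher M E 1971 {\it J. Math. Phys.} {\bf 12} 235
\item[{[15]}] Wong B, Bravyi S, Gosset D and Liu Y 2026 arXiv:2602.03605
\item[{[16]}] Br\"and\'en P 2007 {\it Adv. Math.} {\bf 216} 302
\item[{[17]}] OpenAI 2026 {\it Spontaneous magnetization in the quantum Heisenberg ferromagnet}, preprint, github.com/openai/math
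\item[{[18]}] Mishra A and Senthilkumar A 2026 arXiv:2612.23527
\item[{[19]}] Watson G N 1939 {\it Quart. J. Math.} {\bf 10} 266
\item[{[20]}] Zhong Q F and Sorella S 1993 {\it Europhys. Lett.} {\bf 21} 629
\item[{[21]}] Sandvik A W 2026 arXiv:2601.20189
\item[{[22]}] Vlaar P C G and Corboz P 2021 {\it Phys. Rev.} B {\bf 103} 205137
\end{description}

\end{document}
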